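# Integration of the variational equations of Hamiltonian lattices with the optimal exponent: Application to the Fermi-Pasta-Ulam chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the cost of integrating the variational equations of a chain of $N$ oscillators, such as the Fermi-Pasta-Ulam $\beta$ (FPU-$\beta$) lattice, by a symplectic splitting scheme. For $k$ deviation vectors the Tangent Map (TM) method needs of the order of $Nk$ operations per step. We obtain the same vectors and their Generalized Alignment Indices (GALIs) with $O(Nk^{\gamma-2})$ operations per step, for every $\gamma$ above the exponent $\omega$ of matrix multiplication. For the full set of GALIs this replaces $N^2$ by $N^{\omega-1+o(1)}$. We prove that this exponent is optimal: an exact algorithm that takes the bond stiffnesses along the orbit as input needs at least a constant times $Nk^{\omega-2}$ operations per step, even to return one final GALI value. In finite precision, the part of the cost per unit time that grows with $k$ becomes independent of the step size.

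## 1. Introduction

Lattices of nonlinear oscillators are basic models of energy transport and of the approach to thermal equilibrium. Deciding whether their orbits are chaotic, or on which tori they lie, requires following many deviation vectors at once. The number of vectors usually grows with the size of the lattice, so the variational equations soon cost far more than the orbit itself.

The TM method [Mikkola & Innanen, 1999; Skokos & Gerlach, 2010] solves these equations by differentiating each stage of a symplectic integrator. Gerlach, Eggl & Skokos [2012] applied it to the FPU-$\beta$ lattice and found it faster than Runge-Kutta and Taylor series integrators, with reliable GALIs even at large steps. Later studies identified better splitting schemes [Senyange & Skokos, 2018; Danieli et al., 2019], and the multi-particle method replaces the deviation vectors by $k$ neighboring orbits [Many Manda et al., 2025]. All these methods update every component of every vector at every step, at a cost of order $Nk$.

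The aim of this paper is to lower this order and to find out how far it can be lowered. We give a windowed form of the TM method with cost $O(Nk^{\gamma-2})$ per step for any $\gamma>\omega$ (Theorem 1), analyze it in finite precision (Theorem 2), and prove a matching lower bound (Theorem 3).

The algorithm rests on a familiar idea, that of multiplying sparse factors together before applying them. This is done for plane rotations [Lang, 1998], for companion matrices [Ziegler, 2005], in automatic differentiation [Griewank & Walther, 2008] and, with binary trees in time, for stencil computations (see e.g. [Gregory, 2026]). The lower bound uses Taylor expansion of programs [Strassen, 1973; Baur & Strassen, 1983] and the asymptotic sum inequality of Schönhage [1981]. Its new ingredient is a construction that makes the tangent dynamics of the chain carry out many independent matrix products.

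The model is described in Sect. 2 and the methods in Sect. 3. The three theorems are proved in Sect. 4, and Sect. 5 summarizes them and their limitations. No numerical experiments are reported.

## 2. The FPU lattice

We consider the Hamiltonian

$$H=\sum_{i=1}^N\frac{p_i^2}{2}+U(\mathbf q),\qquad U(\mathbf q)=\sum_{i=0}^N V(q_{i+1}-q_i),\qquad q_0=q_{N+1}=0. \tag{1}$$

The FPU-$\beta$ lattice has $V(r)=r^2/2+\beta r^4/4$, but any smooth $V$ is allowed. Let $\mathbf e_1,\dots,\mathbf e_N$ be the standard basis of $\mathbb R^N$, and put $\mathbf e_0=\mathbf e_{N+1}=0$ and $\mathbf g_i=\mathbf e_{i+1}-\mathbf e_i$. A deviation vector $w=(\delta\mathbf q,\delta\mathbf p)$ obeys

$$\dot{\delta\mathbf q}=\delta\mathbf p,\qquad \dot{\delta\mathbf p}=-L(\kappa)\,\delta\mathbf q,\qquad L(\kappa)=\sum_{i=0}^N\kappa_i\,\mathbf g_i\mathbf g_i^T, \tag{2}$$

where $\kappa_i=V''(q_{i+1}-q_i)$ is the *stiffness* of bond $i$.

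We order the $2N$ components of $w$ by sites. A matrix has *range* at most $d$ if its entries linking sites more than $d$ apart vanish. Norms are Euclidean for vectors and spectral for matrices.

## 3. Numerical methods

### 3.1. The Generalized Alignment Index (GALI)

Let the columns $w_1,\dots,w_k$ of a $2N\times k$ matrix $W$ be linearly independent deviation vectors, with $2\le k\le 2N$. For $j\le k$ put

$$\mathrm{vol}_j=\|w_1\wedge\dots\wedge w_j\|,\qquad \mathrm{GALI}_j=\frac{\mathrm{vol}_j}{\|w_1\|\cdots\|w_j\|}. \tag{3}$$

The behavior of these indices in time separates chaotic from regular orbits and reveals the dimension of invariant tori [Skokos et al., 2007, 2008]. For orthonormal initial vectors, $t^{-1}\ln\mathrm{vol}_j$ is the sum of the first $j$ finite-time Lyapunov exponents. If $W=QR$, then $\mathrm{vol}_j=|R_{11}\cdots R_{jj}|$, so one QR factorization gives all the quantities (3).

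### 3.2. The Tangent Map method

We fix a splitting scheme and a step size $\tau>0$. One step of the TM method is a fixed sequence of maps of three kinds:

$$\begin{aligned}
\text{drift:}\quad&\delta\mathbf q\leftarrow\delta\mathbf q+\alpha\tau\,\delta\mathbf p,\\
\text{kick:}\quad&\delta\mathbf p\leftarrow\delta\mathbf p-\alpha'\tau\,L(\kappa)\,\delta\mathbf q,\\
\text{corrector:}\quad&\delta\mathbf p\leftarrow\delta\mathbf p-\alpha''\tau^3\,[L(\kappa)^2+L(\kappa')]\,\delta\mathbf q.
\end{aligned}\tag{4}$$

The coefficients depend on the stage, and those of the drifts sum to 1. The last bracket is half the Hessian of $\|\nabla U\|^2$, with $\kappa'_i=V'''(q_{i+1}-q_i)\,\mathbf g_i^T\nabla U$. The vectors $\kappa$ and $\kappa'$ are evaluated at the current point of the numerical orbit.

We assume that the scheme contains a kick with $\alpha'\ne0$ whose stiffnesses are used by no other stage. This holds for SABA$_2$, SABA$_2$C and SBAB$_2$C [Laskar & Robutel, 2001], and for ABA864, used in [Danieli et al., 2019].

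We call the list $\xi$ of all numbers $\kappa_i,\kappa_i'$ met in $n$ steps the *data*. They are produced together with the orbit, in $O(nN)$ operations. Let $T_m$ be the matrix of step $m$, and put

$$\Phi(m,l)=T_m\cdots T_{l+1},\qquad W_m=\Phi(m,0)\,W_0 .$$

Each $T_m$ has range at most a constant $\rho\ge1$, which depends only on the scheme, and can be formed in $O(N)$ operations. The maps (4) are symplectic for arbitrary data, because their brackets and $L$ are symmetric. Hence $\Phi(m,l)$ is invertible and $\|\Phi(m,l)^{-1}\|=\|\Phi(m,l)\|$.

### 3.3. Fast matrix multiplication

The exponent $\omega$ is the infimum of all $\gamma$ such that two $m\times m$ matrices can be multiplied in $O(m^\gamma)$ operations. It is the same over $\mathbb Q$, $\mathbb R$ and $\mathbb C$ [Bürgisser et al., 1997, Ch. 15], and $2\le\omega<2.371339$ [Alman et al., 2025]. A recent preprint gives $\omega\le9/4$ [OpenAI, 2026]. Our proofs depend on neither upper bound.

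We fix $\gamma\in(\omega,3]$ and a recursive bilinear multiplication algorithm with rational coefficients and cost $O(m^\gamma)$. The ordinary product has $\gamma=3$. Since the recursion has depth $O(\log m)$, the algorithm multiplies matrices with $P$-bit entries exactly, using numbers of $O(P+\log m)$ bits.

The *rank* of a complex trilinear form is the least number of products of three linear forms, one in each argument, that sum to it. Its *border rank* $\underline R$ is the least $r$ such that it is a limit of forms of rank at most $r$. Border rank is subadditive. It does not increase under linear substitutions in the three arguments, or in passing to a limit.

We use three published results.

**(F1)** The triangular QR factor of a $2N\times k$ matrix $W$ can be computed in $O(Nk^{\gamma-1})$ operations. With $P$-bit floating point arithmetic, the result is the exact factor of a matrix within $N^{O(1)}2^{-P}\|W\|$ of $W$ [Demmel et al., 2007].

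**(F2)** The trilinear forms of a given format with $\underline R\le r$ are the common zeros of a set of polynomials [Bürgisser et al., 1997, Ch. 20].

**(F3)** For independent $h\times h$ matrices of variables, $\sum_{j=1}^m\operatorname{tr}(Z_jY_jX_j)$ has border rank at least $mh^\omega$ [Schönhage, 1981].

### 3.4. The windowed Tangent Map method

Divide the steps into windows of $b=2^J$ steps, completing the last window with identity matrices. In each window:

1. Advance the orbit and form the matrices $T_m$.
2. Multiply them in consecutive pairs, then multiply the results in pairs, and so on, until one matrix remains.
3. Apply this matrix to the current $W$.
4. Evaluate the quantities (3) by (F1).

In exact arithmetic the output equals that of the TM method. It therefore has the same order of accuracy and gives the same classification of orbits.

**Lemma 1.** *Let $M,M'$ be $2N\times2N$ matrices of range at most $d\ge1$, and let $W$ be $2N\times k$. Then $MM'$ can be computed in $O(Nd^{\gamma-1})$ operations, and $MW$ in $O(N\max(d,k)^{\gamma-1})$ operations.*

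*Proof.* We may assume $d\le N$. Group the sites into blocks of $d$. Then $M$ and $M'$ are block tridiagonal, so $MM'$ requires at most $9\lceil N/d\rceil$ products of size $2d$. For $MW$ use blocks of $d'=\min(\max(d,k),N)$ sites. Since $k\le2d'$, at most $3\lceil N/d'\rceil$ products of size $2d'$ are needed. ∎

## 4. Results

We measure efficiency by the number of arithmetic operations needed to reproduce the output of the TM method, either exactly or to a prescribed relative error. Constants in $O(\cdot)$ may depend on the scheme and on the multiplication algorithm, but not on $N$, $k$, $n$ or $\tau$.

### 4.1. Efficient integration of variational equations

**Theorem 1.** *Let $2\le k\le2N$ and $n\ge k$, and choose $k\le b<2k$. The windowed method computes $W_m$ and all the quantities (3), at the end of every window and at $m=n$, with*

$$O(nNk^{\gamma-2})$$

*operations in total.*

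*Proof.* Forming the $T_m$ of one window costs $O(Nb)$. At level $j$ of the pairwise multiplication there are $b/2^j$ products, whose factors have range at most $\rho2^{j-1}$. By Lemma 1, and since $\gamma>2$, all levels together cost

$$O\Big(\sum_{j=1}^J\frac b{2^j}\,N\,2^{j(\gamma-1)}\Big)=O(Nb^{\gamma-1}).$$

Items 3 and 4 cost $O(Nk^{\gamma-1})$ by Lemma 1 and (F1). There are at most $2n/k$ windows. ∎

For $k=2N$ the cost per step thus falls from order $N^2$ to $O(N^{1.372})$, and to $N^{5/4+o(1)}$ with the bound $\omega\le9/4$.

The same argument works on a cubic lattice of dimension $D$ with $N$ sites. Blocks are then cubes of side $d$, a block row has at most $3^D$ nonzero blocks, and a product of two matrices of range $d$ costs $O(Nd^{D(\gamma-1)})$. Windows of about $k^{1/D}$ steps again cost $O(Nk^{\gamma-1})$, which is $O(Nk^{\gamma-1-1/D})$ per step. With $\omega\le 9/4$ and $k=2N$ this gives $N^{7/4+o(1)}$ for $D=2$ and $N^{23/12+o(1)}$ for $D=3$.

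### 4.2. Finite precision and small step sizes

The range of a product of $b$ steps grows like $b$, whereas a perturbation of the chain travels only a distance of order $b\tau$, up to exponentially small tails. This is the classical locality estimate (see [Marchioro et al., 1978]). We now show that rounding exploits it automatically.

Assume that $\tau\le1$, that the data are bounded by a constant on which the $O(\cdot)$ may depend, and that the singular values of $W_0$ lie in $[1/2,1]$. Put

$$K=\max_{0\le l\le m\le n}\|\Phi(m,l)\|\ge 1 .$$

Every matrix in items 1–3 is now computed exactly from its stored factors, and then rounded *toward zero* to $P$ binary places. Item 4 uses $P$-bit floating point arithmetic. The step size, the coefficients, the data and $W_0$ are given as $O(P)$-bit numbers, and errors are measured against the exact TM method with the same input.

**Theorem 2.** *There is a constant $C_0$ with the following property. Let $t=n\tau\ge k$, $0<\varepsilon<1$ and $P\ge C_0\log_2(nNK/\varepsilon)$, and choose $k\le b\tau<2k$. Then all the quantities (3) are obtained with relative error at most $\varepsilon$ at the end of every window, using*

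$$O\!\left(t\,N\left[k^{\gamma-2}+\frac{P^{\gamma-2}}{\tau}\right]\right)$$

*operations on $O(P)$-bit numbers.*

*Proof. Accuracy.* Ignoring products with the identity, the whole computation is a binary tree with leaves $W_0,T_1,\dots,T_n$. It has at most $3n$ nodes. At a node $v$, let $M_v$ be the exact matrix, $\Delta_v$ the total error and $E_v$ the rounding error committed there. Then $\|E_v\|\le\eta:=2N2^{-P}$. At a leaf $\Delta_v=E_v$. If $M_v=M_{v''}M_{v'}$, then

$$\Delta_v=M_{v''}\Delta_{v'}+\Delta_{v''}M_{v'}+(E_v+\Delta_{v''}\Delta_{v'}).$$

Unrolling this recursion writes $\Delta_v$ as a sum with one term for each node of its subtree. The term consists of the last bracket at that node, multiplied on each side by a product of consecutive leaves. These products have norm at most $K$.

For large $C_0$ we have $\eta\le(6nK^2)^{-2}$. If all errors below $v$ have norm at most $\sqrt\eta$, each bracket has norm at most $2\eta$, and so

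$$\|\Delta_v\|\le6nK^2\eta\le\sqrt\eta .$$

By induction this holds at every node.

By (F1), the computed triangular factor is the exact one of $W_m+E$, where $\|E\|\le6nK^2\eta+N^{O(1)}K2^{-P}$. The smallest singular value of $W_m$ is at least $1/(2K)$. For large $C_0$ it follows that $\|Ez\|\le\delta\|W_mz\|$ for all $z$, with $\delta=\varepsilon/(20k)$.

The Gram matrix of $W_m+E$ therefore lies between $(1-\delta)^2$ and $(1+\delta)^2$ times that of $W_m$, in the order of symmetric matrices. Hence each column norm changes by a factor between $1-\delta$ and $1+\delta$, and $\mathrm{vol}_j$ by a factor between $(1-\delta)^j$ and $(1+\delta)^j$. The resulting relative error in (3) is below $\varepsilon/2$. The final scalar operations add only $k^{O(1)}2^{-P}$.

*Cost.* For a $2N\times2N$ matrix define

$$\|M\|_*=\max_x\sum_{x'}|M_{xx'}|\,e^{\operatorname{dist}(x,x')},$$

where $\operatorname{dist}$ is the distance between the sites of the two indices. This norm is submultiplicative, and rounding toward zero does not increase it. Each map in (4) has range at most 2 and differs from the identity by entries of size $O(\tau)$. Thus $\|T_m\|_*\le e^{c\tau}$ for a constant $c$.

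A stored product of $2^j$ steps consequently has $\|\cdot\|_*\le e^{c2^j\tau}$. Its entries at distance greater than $c2^j\tau+P$ are smaller than $2^{-P}$, and hence are zero. Its range is also at most $\rho2^j$, so it is at most

$$d_j=\rho\min(2^j,P)+c\,2^j\tau .$$

By Lemma 1 and (F1), one window costs a constant times

$$Nk^{\gamma-1}+\sum_{j=0}^J\frac b{2^j}\,N d_j^{\gamma-1}
=O\Big(Nk^{\gamma-1}+bN\sum_{j=0}^J\Big[\frac{\min(2^j,P)^{\gamma-1}}{2^j}+\tau(2^j\tau)^{\gamma-2}\Big]\Big).$$

The first terms in the bracket decrease geometrically on both sides of $2^j=P$, and sum to $O(P^{\gamma-2})$. The second terms sum to $O(\tau k^{\gamma-2})$. Since $k\le b\tau$, a window costs $O(bN[P^{\gamma-2}+\tau k^{\gamma-2}])$. There are at most $3n/b$ windows. All stored entries are at most $K+1$ in modulus, so $O(P)$ bits suffice throughout. ∎

If $K$ grows polynomially in $n$ and $N$, then $P$ is only logarithmic. This covers the linear growth of deviation vectors on which the GALI laws for regular orbits are based.

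Theorem 2 gives a gain even with ordinary matrix products. For $\gamma=3$ the cost per unit time is $O(Nk+NP/\tau)$, against order $Nk/\tau$ for the TM method.

### 4.3. Optimality of the exponent

By an *algorithm* we mean a finite program over the real numbers. It may use real constants, the four arithmetic operations, branching on signs, and analytic functions of one variable, such as the square root and logarithm of positive numbers. We count only its *nonlinear operations*, namely products of two non-constant quantities, divisions and function evaluations. Its input is $(\xi,W_0)$.

**Theorem 3.** *Let $N\ge8$, $2\le k\le2N$, $n\ge\max(k,54)$ and $\tau>0$. Suppose that, on some nonempty open set of inputs, an algorithm computes one of the following after $n$ steps:*

*(a) the matrix $W_n$;*

*(b) the number $\ln\mathrm{GALI}_k$;*

*(c) the number $\ln\mathrm{vol}_k$, where $k\le N$.*

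*Then, for some input in this set, it performs at least*

$$10^{-7}\,nNk^{\omega-2}$$

*nonlinear operations.*

The open set may be arbitrarily small, for instance a neighborhood of the data of one FPU-$\beta$ orbit. The first lemma lets us pass from this set to data of our own choice.

**Lemma 2.** *Let $F(\xi,W_0)$ be a linear function of $W_n$, or $\ln\mathrm{GALI}_k$, or $\ln\mathrm{vol}_k$. If $F$ is computed on a nonempty open set with at most $\ell$ nonlinear operations, then its third derivative with respect to $\xi$ satisfies*

$$\underline R\big(D^3_\xi F(\xi,W_0)\big)\le6\ell$$

*for every real $\xi$ and every $W_0$ of rank $k$.*

*Proof.* On a suitable smaller ball, the first branching test either vanishes identically or has constant sign. Repeating this for the later tests gives a ball on which the algorithm follows a single path and all computed quantities are analytic.

Fix a point of this ball and expand in $\xi$. Write $u=u_0+u_1+u_2+\cdots$ for the homogeneous parts of a computed quantity. The three kinds of nonlinear operation satisfy the following relations.

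- For $z=uv$: $\;z_2=u_0v_2+u_2v_0+u_1v_1$ and $z_3=u_0v_3+u_3v_0+u_1v_2+u_2v_1$.
- For $z=u/v$: $\;v_0z_2=u_2-z_0v_2-z_1v_1$ and $v_0z_3=u_3-z_0v_3-z_1v_2-z_2v_1$.
- For $z=\varphi(v)$: $\;z_2=\varphi'v_2+\frac12\varphi''v_1^2$ and $z_3=\varphi'v_3+\varphi''v_1v_2+\frac16\varphi'''v_1^3$.

Associate with these operations the products $u_1v_1$, $z_1v_1$ and $v_1^2$, respectively, and call all the products so obtained $\pi_1,\dots,\pi_\ell$. By induction along the program, every quadratic part is a linear combination of the $\pi_j$, and every cubic part has the form $\sum_j\lambda_j\pi_j$ with linear forms $\lambda_j$.

Thus $F_3$ is a sum of $\ell$ products of three linear forms. Each product contributes rank at most 6 to the third derivative, which proves the bound on the ball.

The matrix $\Phi(n,0)$ is polynomial in $\xi$ and always invertible. Hence the entries of $D^3_\xi F$ are rational functions of $(\xi,W_0)$ whose denominators do not vanish when $W_0$ has rank $k$. The polynomials of (F2), composed with these functions, vanish on a ball and therefore identically. ∎

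We next choose convenient coordinates. Select in every step the kick singled out in Sect. 3.2, and set the data of all other kicks and correctors to zero. What remains is free motion interrupted by $n$ equally spaced kicks.

Measure time by a variable $s$, in units of $\tau$, such that the kicks occur at $s=1,\dots,n$. Let $s_1$ be the final value of $s$. Put

$$\mathbf v=\tau\,\delta\mathbf p,\qquad \mathbf y=\delta\mathbf q-s\,\mathbf v .$$

These variables are constant during drifts. The kick at $s=m$, with *strengths* $\sigma_i=\alpha'\tau^2\kappa_i$, acts on $(\mathbf y,\mathbf v)$ as

$$I+\sum_i\sigma_i\,\mathbf g_i\mathbf g_i^T\otimes A(m),\qquad A(m)=\begin{pmatrix}m&m^2\\-1&-m\end{pmatrix}. \tag{5}$$

At the final time, the Euclidean scalar product of two deviation vectors is

$$\langle w,w'\rangle=\sum_{i=1}^N\big[(y_i+s_1v_i)(y_i'+s_1v_i')+\tau^{-2}v_iv_i'\big]. \tag{6}$$

Let $E_{vy}=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$, which reads $y$ and writes $v$, and $E_{yv}=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, which reads $v$ and writes $y$.

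**Lemma 3.** *Consider three consecutive kicks on a bond $i$, $1\le i<N$, while its two neighboring bonds have strength zero.*

*(i) Exchange. The strengths $\frac12,2,\frac12$ interchange $(y_i,v_i)$ and $(y_{i+1},v_{i+1})$.*

*(ii) Coupling. For $E=E_{vy}$ or $E=E_{yv}$, there are strengths proportional to a variable $z$ whose combined effect is $I+z\,\mathbf g_i\mathbf g_i^T\otimes E+O(z^2)$.*

*Proof.* Let the kicks occur at $m-1$, $m$ and $m+1$.

(i) The sum of the two pairs is unchanged, and on their difference $\mathbf g_i\mathbf g_i^T$ acts as multiplication by 2. We have $A(m+j)=SA(j)S^{-1}$ with $S=\left(\begin{smallmatrix}1&-m\\0&1\end{smallmatrix}\right)$. The map on the difference is therefore conjugate to

$$[I+A(1)]\,[I+4A(0)]\,[I+A(-1)]=\begin{pmatrix}2&1\\-1&0\end{pmatrix}\begin{pmatrix}1&0\\-4&1\end{pmatrix}\begin{pmatrix}0&1\\-1&2\end{pmatrix}=-I .$$

So the difference changes sign, and the two pairs are interchanged.

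(ii) To first order in $z$, the three kicks produce any linear combination of $A(m-1)$, $A(m)$ and $A(m+1)$. The quadratic polynomial $A(s)=-E_{vy}+s\operatorname{diag}(1,-1)+s^2E_{yv}$ is determined by these three values, so each of its coefficients is such a combination. ∎

*Proof of Theorem 3.* Let $\ell$ bound the number of nonlinear operations on the open set. Put

$$h=\max(1,\lfloor k/54\rfloor),\qquad n_c=\Big\lfloor\frac N{8h}\Big\rfloor,\qquad n_e=\Big\lfloor\frac n{54h}\Big\rfloor .$$

The hypotheses give $2h\le k$, $8h\le N$ and $54h\le n$. Therefore

$$h\ge\frac k{108},\qquad n_c\ge\frac N{16h},\qquad n_e\ge\frac n{108h}. \tag{7}$$

*Step 1: choice of the data.* Divide the first $4hn_c\le N/2$ sites into $n_c$ *cells* of $4h$ consecutive sites, and the first $54hn_e$ steps into $n_e$ *epochs* of $54h$ steps. All strengths not specified below are zero.

Call the pair $(y_i,v_i)$ a *register*, and let its label travel with it through exchanges. Each cell consists of four consecutive groups $\mathsf A,\mathsf B,\mathsf C,\mathsf D$ of $h$ registers, labeled $\mathsf A_1,\dots,\mathsf A_h$ and so on.

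Two adjacent groups can be moved through each other in $2h-1$ rounds of exchanges on disjoint bonds. The $i$-th and $j$-th registers, counted outward from the common boundary, are neighbors in round $i+j-1$ and are exchanged then. Every register of one group thus meets every register of the other exactly once.

A *pass* consists of these rounds, with a coupling inserted before each exchange, followed by the same exchanges in reverse order without couplings. It returns every register to its place and takes $9(2h-1)<18h$ steps.

For each cell $c$ and epoch $\nu$, take $h\times h$ matrices of variables $X^{c,\nu},Y^{c,\nu},Z^{c,\nu}$. In that cell and epoch perform three passes, in the following order:

| Pass | Registers coupled | Variable $z$ | Matrix $E$ |
|---|---|---|---|
| 1 | $\mathsf A_i,\ \mathsf B_j$ | $X^{c,\nu}_{ji}$ | $E_{vy}$ |
| 2 | $\mathsf B_j,\ \mathsf C_l$ | $Y^{c,\nu}_{lj}$ | $E_{yv}$ |
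| 3 | $\mathsf C_l,\ \mathsf D_i$ | $Z^{c,\nu}_{il}$ | $E_{vy}$ |

The resulting data have the form $\xi=\xi_*+\xi_X+\xi_Y+\xi_Z$. Here $\xi_*$ contains the exchanges, and the other terms are linear in $X$, $Y$ and $Z$, respectively. The part of $F(\xi,W_0)$ that is linear in each of $X,Y,Z$ equals $D^3_\xi F(\xi_*,W_0)[\xi_X,\xi_Y,\xi_Z]$. We call it the *trilinear part* of $F$. By Lemma 2 it has border rank at most $6\ell$.

*Step 2: evolution of special vectors.* We write $\equiv$ for equality up to monomials of degree at least 2 in the $X$ variables, or in the $Y$ variables, or in the $Z$ variables. Let $\Phi$ be the total map in the coordinates $(\mathbf y,\mathbf v)$. By Lemma 3,

$$\Phi\equiv\prod_{\nu}(I+\mathcal Z_\nu)(I+\mathcal Y_\nu)(I+\mathcal X_\nu),$$

with later epochs on the left. Here $\mathcal X_\nu$ is the sum, over all cells, of the first-order terms of the couplings of pass 1, and similarly for $\mathcal Y_\nu$ and $\mathcal Z_\nu$. Thus:

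- $\mathcal X_\nu$ reads $y$ and writes $v$, both on $\mathsf A\cup\mathsf B$;
- $\mathcal Y_\nu$ reads $v$ and writes $y$, both on $\mathsf B\cup\mathsf C$;
- $\mathcal Z_\nu$ reads $y$ and writes $v$, both on $\mathsf C\cup\mathsf D$.

For $1\le i\le h$, let $a_i$ be the vector with $y=1$ on the register $\mathsf A_i$ of every cell. Let $f_i$ be the vector with $v=1$ on the register $\mathsf D_i$ of every cell. All their other components are zero.

All three kinds of operator annihilate $f_i$. The operators $\mathcal Y_\nu$ and $\mathcal Z_\nu$ annihilate $a_i$, and $\mathcal Z_{\nu'}\mathcal X_\nu=0$. Hence

$$\Phi f_i\equiv f_i,\qquad \Phi a_i\equiv a_i+\sum_{\nu_1}\mathcal X_{\nu_1}a_i+\sum_{\nu_1\le\nu_2}\mathcal Y_{\nu_2}\mathcal X_{\nu_1}a_i+r_i, \tag{8}$$

where

$$r_i=\sum_{\nu_1\le\nu_2\le\nu_3}\mathcal Z_{\nu_3}\mathcal Y_{\nu_2}\mathcal X_{\nu_1}a_i .$$

The nonzero off-diagonal entries of $\mathbf g\mathbf g^T$ equal $-1$. Applying the three operators in turn to $a_i$ therefore gives $v=-X_{ji}$ on $\mathsf B_j$, then $y=(YX)_{li}$ on $\mathsf C_l$, and finally $v=-(ZYX)_{i'i}$ on $\mathsf D_{i'}$. The vector $r_i$ is supported on $\mathsf C\cup\mathsf D$. With $\mu=s_1^2+\tau^{-2}>0$, Eq. (6) yields

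$$\langle a_i,r_i\rangle=0,\qquad \sum_{i=1}^h\langle f_i,r_i\rangle=-\mu\,\Theta, \tag{9}$$

where

$$\Theta=\sum_c\ \sum_{\nu_1\le\nu_2\le\nu_3}\operatorname{tr}\big(Z^{c,\nu_3}Y^{c,\nu_2}X^{c,\nu_1}\big).$$

*Step 3: each output contains $\Theta$.* Every non-constant term in (8) contains an $X$ variable, so products of two such terms are $\equiv0$. The trilinear part of an analytic function of the vectors (8) is therefore its first derivative applied to the $r_i$.

Put $u_i=a_i+f_i$. These vectors are mutually orthogonal for (6), with $\|u_i\|^2=n_c(1+\mu)$. By (9), both $\sum_i\ln\|\Phi u_i\|$ and $\ln\|\Phi u_1\wedge\dots\wedge\Phi u_h\|$ have the trilinear part

$$\sum_{i=1}^h\frac{\langle u_i,r_i\rangle}{\|u_i\|^2}=-\frac{\mu}{n_c(1+\mu)}\,\Theta . \tag{10}$$

The trilinear part of $\ln\|\Phi a_i\|$ is zero. We now treat the three cases.

(a) Take $a_1,\dots,a_h$ as the first columns of $W_0$. The function $\sum_i\langle f_i,\Phi a_i\rangle$ is linear in $W_n$, so it costs no further nonlinear operation. Its trilinear part is $-\mu\Theta$.

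(b) Compare the initial vectors $(a_1,\dots,a_h,f_1,\dots,f_h,\dots)$ and $(u_1,\dots,u_h,f_1,\dots,f_h,\dots)$, both completed to rank $k$ by the same $k-2h$ vectors. Their wedge products are equal, and remain so under $\Phi$. The difference of the two values of $\ln\mathrm{GALI}_k$ is thus

$$\sum_{i=1}^h\big(\ln\|\Phi u_i\|-\ln\|\Phi a_i\|\big),$$

whose trilinear part is (10).

(c) Take $u_1,\dots,u_h$ together with $k-h$ independent vectors supported outside the cells. These exist because the sites outside the cells carry at least $N\ge k$ dimensions. They are unaffected by $X,Y,Z$ and stay orthogonal to all $\Phi u_i$. So $\ln\mathrm{vol}_k$ has the trilinear part (10).

In every case a nonzero multiple of $\Theta$ is a sum of at most two forms of border rank at most $6\ell$. Hence $\underline R(\Theta)\le12\ell$.

*Step 4: separation of the epochs.* Replace $X^{c,\nu}$ by $\zeta^{-\nu}X^{c,\nu}$ and $Z^{c,\nu}$ by $\zeta^{\nu}Z^{c,\nu}$. Each term of $\Theta$ is multiplied by $\zeta^{\nu_3-\nu_1}$. As $\zeta\to0$, only the terms with $\nu_1=\nu_2=\nu_3$ survive, and the limit is

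$$\sum_{c,\nu}\operatorname{tr}\big(Z^{c,\nu}Y^{c,\nu}X^{c,\nu}\big).$$

This is a sum of $n_cn_e$ independent matrix multiplication forms. By (F3), (7) and $0\le\omega-2\le1$,

$$12\ell\ \ge\ n_cn_eh^\omega\ \ge\ \frac{nNh^{\omega-2}}{1728}\ \ge\ \frac{nNk^{\omega-2}}{1728\cdot108}.$$

Since $12\cdot1728\cdot108<10^7$, the theorem follows. ∎

Treating the stiffnesses as free inputs is natural even for autonomous chains. Consider a scheme without corrector, and an orbit whose bond lengths at the kicks are pairwise distinct. Hermite interpolation gives polynomial perturbations of $V$ that leave $V'$ unchanged at these lengths and give $V''$ arbitrary values there. The numerical orbit stays the same while the data fill an open set. Theorem 3 therefore applies to any exact routine that accepts general potentials and initial vectors, and uses the potential only through $V'$ and $V''$ along the orbit.

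## 5. Summary and Conclusions

We studied the number of operations needed to evolve $k$ deviation vectors of a chain of $N$ oscillators and to evaluate their GALIs. The orders of magnitude are collected below, with $\gamma$ any number in $(\omega,3]$.

| Method | Operations per unit time |
|---|---|
| TM and multi-particle methods | $Nk/\tau$ |
| Windowed TM, exact (Theorem 1) | $Nk^{\gamma-2}/\tau$ |
| Windowed TM, $P$ bits (Theorem 2) | $Nk^{\gamma-2}+NP^{\gamma-2}/\tau$ |
| Lower bound for exact algorithms (Theorem 3) | $Nk^{\omega-2}/\tau$ |

Theorems 1 and 3 determine the exponent of the exact problem for every splitting scheme of Sect. 3.2 and every step size. For the full set of GALIs the cost per step is $N^{\omega-1+o(1)}$. In particular, a nearly linear cost per step is possible if and only if $\omega=2$.

These results have limits. The gains are asymptotic, and we claim no shorter CPU time for the chains with $N\le20$ of Gerlach et al. [2012]. The indices are delivered once per window, not at every step. For chaotic orbits, the precision required by Theorem 2 grows linearly with the integration time. The lower bound concerns exact algorithms with free data, so it excludes neither methods that exploit the special quartic form of the potential nor approximate ones. Indeed, Theorem 2 goes below it for small $\tau$. Whether the bound of Sect. 4.1 is optimal for lattices of dimension $D\ge2$ remains open.

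## References

Alman, J., Duan, R., Vassilevska Williams, V., Xu, Y., Xu, Z. & Zhou, R. [2025] "More asymmetry yields faster matrix multiplication," *Proc. SODA 2025*; arXiv:2404.16349.

Baur, W. & Strassen, V. [1983] "The complexity of partial derivatives," *Theor. Comput. Sci.* **22**, 317–330.

Bürgisser, P., Clausen, M. & Shokrollahi, M. A. [1997] *Algebraic Complexity Theory* (Springer, Berlin).

Danieli, C., Many Manda, B., Mithun, T. & Skokos, Ch. [2019] "Computational efficiency of numerical integration methods for the tangent dynamics of many-body Hamiltonian systems in one and two spatial dimensions," *Math. Eng.* **1**, 447–488.

Demmel, J., Dumitriu, I. & Holtz, O. [2007] "Fast linear algebra is stable," *Numer. Math.* **108**, 59–91.

Gerlach, E., Eggl, S. & Skokos, Ch. [2012] "Efficient integration of the variational equations of multi-dimensional Hamiltonian systems: Application to the Fermi-Pasta-Ulam lattice," *Int. J. Bifurcation and Chaos* **22**, 1250216; arXiv:1104.3127.

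Gregory, A. [2026] "Fast stencil computations on a single arbitrarily moving interval," arXiv:2609.14879.

Griewank, A. & Walther, A. [2008] *Evaluating Derivatives*, 2nd ed. (SIAM, Philadelphia).

Lang, B. [1998] "Using level 3 BLAS in rotation-based algorithms," *SIAM J. Sci. Comput.* **19**, 626–634.

Laskar, J. & Robutel, P. [2001] "High order symplectic integrators for perturbed Hamiltonian systems," *Celest. Mech. Dyn. Astron.* **80**, 39–62.

Many Manda, B., Hillebrand, M. & Skokos, Ch. [2025] "Efficient detection of chaos through the computation of the Generalized Alignment Index (GALI) by the multi-particle method," *Commun. Nonlinear Sci. Numer. Simul.*; arXiv:2407.04397.

Marchioro, C., Pellegrinotti, A., Pulvirenti, M. & Triolo, L. [1978] "Velocity of a perturbation in infinite lattice systems," *J. Stat. Phys.* **19**, 499–510.

Mikkola, S. & Innanen, K. [1999] "Symplectic tangent map for planetary motions," *Celest. Mech. Dyn. Astron.* **74**, 59–67.

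OpenAI [2026] "An upper bound of 9/4 for the matrix multiplication exponent," preprint, github.com/openai/math.

Schönhage, A. [1981] "Partial and total matrix multiplication," *SIAM J. Comput.* **10**, 434–455.

Senyange, B. & Skokos, Ch. [2018] "Computational efficiency of symplectic integration schemes: Application to multidimensional disordered Klein-Gordon lattices," *Eur. Phys. J. Special Topics* **227**, 625–643.

Skokos, Ch., Bountis, T. & Antonopoulos, Ch. [2007] "Geometrical properties of local dynamics in Hamiltonian systems: The Generalized Alignment Index (GALI) method," *Physica D* **231**, 30–54.

Skokos, Ch., Bountis, T. & Antonopoulos, Ch. [2008] "Detecting chaos, determining the dimensions of tori and predicting slow diffusion in Fermi-Pasta-Ulam lattices by the Generalized Alignment Index method," *Eur. Phys. J. Special Topics* **165**, 5–14.

Skokos, Ch. & Gerlach, E. [2010] "Numerical integration of variational equations," *Phys. Rev. E* **82**, 036704.

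Strassen, V. [1973] "Vermeidung von Divisionen," *J. Reine Angew. Math.* **264**, 184–202.

Ziegler, M. [2005] "Fast (multi-)evaluation of linearly recurrent sequences: Improvements and applications," arXiv:cs/0511033.
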